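\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}_d}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The top eigenpair of weighted random regular graphs]
{A first moment approach to the top eigenpair of weighted random $d$-regular graphs}
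\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random regular graph of fixed degree whose edges carry i.i.d.\ weights with tails of order $e^{-t^\alpha}$. Lee and Nam found the asymptotic value of its largest eigenvalue, which has a phase transition at $\alpha=2$, and proved that the top eigenvector is localized.

We give a short proof of both theorems in their full strength. The upper bound and the localization come from the expectation of a single sum over the clusters of large weights, and this expectation is bounded by a geometric series. The only result on random graphs that we quote is that the configuration model is simple with probability bounded away from zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The edge of the spectrum of a sparse random graph can change completely when weights are placed on the edges. For the random $d$-regular graph with $d\ge3$ fixed, the nontrivial eigenvalues are at most $2\sqrt{d-1}+o(1)$ in absolute value \cite{Fri}, and the eigenvectors are delocalized \cite{HY}. With unbounded i.i.d.\ weights, the largest eigenvalue is instead produced by small regions where the weights are exceptionally large.

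Lee and Nam \cite{LN} made this picture precise for Weibull weights. They proved a law of large numbers for the largest eigenvalue, with a constant given by a variational problem on the regular tree, and a localization theorem for the corresponding eigenvector. Their argument isolates the edges with large weights, conditions on the graph that these edges form, and then uses a second truncation to recover what the conditioning loses.

The purpose of this paper is to show that the conditioning can be avoided, and that most of the technical work then disappears. We begin with the model and the statements.

\subsection{Main results}
Fix an integer $d\ge3$ and let $n\to\infty$ with $dn$ even. Let $G$ be uniformly distributed among the simple $d$-regular graphs on $[n]=\{1,\dots,n\}$, and let $A$ be its adjacency matrix.

\begin{definition}[Weibull weights]\label{def:weibull}
A real random variable $W$ is \emph{Weibull with shape parameter} $\alpha>0$ if, for some $C_1,C_2>0$ and all $t\ge1$, both $\P(W\ge t)$ and $\P(W\le -t)$ lie between $\frac{C_1}{2}e^{-t^\alpha}$ and $\frac{C_2}{2}e^{-t^\alpha}$.
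\end{definition}

Let $W_{ij}=W_{ji}$, $i<j$, be i.i.d.\ copies of such a variable, independent of $G$. We study the symmetric matrix $X$ with zero diagonal and off-diagonal entries $X_{ij}=A_{ij}W_{ij}$, and we write $\lambda_1(X)$ for its largest eigenvalue.

Let $\T$ be the infinite $d$-regular tree. Put $h_d(\alpha)\coloneqq1$ for $0<\alpha\le2$, and
\begin{equation}\label{h}
h_d(\alpha)\coloneqq 2\sup_{u\in\R^{V(\T)},\ \norm{u}_1=1}
\Big(\sum_{ij\in E(\T)}|u_iu_j|^{\frac{\alpha}{2(\alpha-1)}}\Big)^{\frac{\alpha-1}{\alpha}},
\qquad \alpha>2 .
\end{equation}
The following two statements are Theorems 1 and 2 of \cite{LN}.

\begin{maintheorem}[Law of large numbers]\label{thm:lln}
For every $\alpha>0$,
\[
\frac{\lambda_1(X)}{(\log n)^{1/\alpha}}\longrightarrow h_d(\alpha)\qquad\text{in probability.}
\]
On $(2,\infty)$ the function $h_d$ is finite, continuous and strictly greater than $1$. Moreover $h_d(\alpha)\to1$ as $\alpha\downarrow2$, and $h_d(\alpha)\to2\sqrt{d-1}$ as $\alpha\to\infty$.
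\end{maintheorem}

\begin{maintheorem}[Localization]\label{thm:loc}
Let $\alpha,\e>0$. For all large $n$, the following holds with probability at least $1-e^{-(\log n)^{1/2}}$.
\begin{enumerate}
\item There is a set $\cI\subseteq[n]$ with $|\cI|\le n^\e$ such that every eigenvector $f$ of $X$ with eigenvalue $\lambda_1(X)$ satisfies
\begin{equation}\label{loc}
\Big(\sum_{i\in\cI}f_i^2\Big)^{1/2}\ge(1-\e)\norm{f}_2 .
\end{equation}
\item If $\alpha<2$, then \eqref{loc} also holds with $\cI$ the set of endpoints of a family $\cJ$ of at most $e^{\e(\log n)^{4/5}}$ vertex-disjoint edges of $G$.
\end{enumerate}
\end{maintheorem}

In \cite{LN}, part (2) is stated with some exponent $\zeta_\alpha\in(0,1)$ in place of $4/5$.

\begin{remark}[Other regular graphs]
The proofs use nothing about $G$ beyond regularity, independence from the weights, and the bound on cycle counts in Lemma \ref{lem:cycles}. They therefore apply to any sequence of $d$-regular graphs, random or not, for which the expected number of $k$-cycles is at most $K^k$ for a constant $K$ and all $k\ge3$.
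\end{remark}

\subsection{Related results}
We describe the closest earlier work and what we take from it.

\subsubsection{Weighted random graphs}
Ganguly and Nam \cite{GN} studied Erd\H{o}s--R\'enyi graphs of constant average degree with Gaussian weights, and Ganguly, Hiesmayr and Nam \cite{GHN} treated Weibull weights. The device of discarding the small weights, so that the graph falls apart into small pieces, comes from \cite{GN}. Sharp bounds on the largest eigenvalue by an entrywise $\ell^\alpha$-norm appear in \cite{GN} for $\alpha=2$ and in \cite{GHN} for $\alpha<2$.

Lee and Nam \cite{LN} brought these ideas to regular graphs, and we know of no proof of Theorems \ref{thm:lln} and \ref{thm:loc} other than theirs. We keep their splitting of the weights, their use of H\"older's inequality on trees, and their lower bound by many disjoint copies of a nearly optimal tree. We replace their analysis of the components, their localization argument, and their proof that $h_d$ is continuous. No result of \cite{GN,GHN,LN} is used as an input.

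\subsubsection{Lattice animals and random potentials}
Summing an exponential moment over connected subgraphs is a standard argument of Peierls type. Our Proposition \ref{prop:key}(b) is close in spirit to the logarithmic bounds of Dembo, Gandolfi and Kesten \cite{DGK} for the heaviest lattice animal in a box. There is also a parallel with the Anderson model with doubly exponential tails, whose top eigenvalues come from small islands of high potential with an optimal shape \cite{GM,BK}.

\subsection{Notations}
We set $L\coloneqq\log n$ and $h\coloneqq h_d(\alpha)$, and we always take $n$ sufficiently large. The positive constants $c,C$, and those implicit in $O(\cdot)$, may depend on $d$, on the law of $W$ and on parameters declared fixed, but not on $n$. For an edge $e$ and a subgraph $F$ of $G$, put
\[
\xi_e\coloneqq|W_e|^\alpha,\qquad \xi(F)\coloneqq\sum_{e\in E(F)}\xi_e .
\]
With $c_0\coloneqq C_1/(2e)$, Definition \ref{def:weibull} gives
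\begin{equation}\label{tails}
\P(W\ge t)\ge c_0e^{-t^\alpha}\quad(t\ge0),\qquad
\P(|W|^\alpha\ge t)\le C_2e^{-t}\quad(t\ge1).
\end{equation}
The restriction of a vector $f$ to a set $U$ is $f_U$, and $\norm{B}$ is the operator norm of a matrix $B$. By the Cauchy--Schwarz inequality, if $B$ has at most $d$ nonzero entries in each row and each column, then
\begin{equation}\label{schur}
\norm{B}\le d\max_{i,j}|B_{ij}| .
\end{equation}

\subsection{Idea of proof}
The number $h$ is the largest eigenvalue that a tree of maximum degree at most $d$ can have when its weights have $\ell^\alpha$-norm one. So it has to be shown that the relevant parts of $G$ are trees $T$ with $\xi(T)$ close to $L$.

\smallskip\noindent
\emph{Lower bound.} For a fixed tree, seeing weights at least $t^{1/\alpha}$ times a given profile of $\ell^\alpha$-norm one has probability at least of order $e^{-t}$. The graph offers order $n$ independent trials, so we may take $t$ just below $L$.

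\smallskip\noindent
\emph{Upper bound.} Call an edge heavy if $\xi_e>b$, where $b=\sqrt L$. The other edges are negligible by \eqref{schur}. A component of heavy edges can have order $L/b$ edges. If one conditions on the heavy graph, as in \cite{LN}, the tail of each $\xi_e$ is inflated by a factor of order $e^b$, and a power of $n$ is lost. This loss is the reason for the second truncation in \cite{LN}, which depends on the eigenvector.

We average over the heavy graph and its weights together. The factor $e^b$ is then cancelled by the probability of being heavy: for a suitable $\theta\to0$, the quantity $\E[e^{(1-\theta)\xi_e};\,\xi_e>b]$ tends to zero. As there are only exponentially many connected subgraphs of each size at a vertex, we get
\[
\E\sum_T e^{(1-\theta)\xi(T)}\le n,
\]
where $T$ runs over the heavy components. This one inequality bounds the largest $\xi(T)$, the size of every component, and the number of components with $\xi(T)$ close to $L$. A second geometric series shows that there is no heavy cycle, so no excess edges need to be removed.

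\smallskip\noindent
\emph{Localization.} The eigenvalue equation shows that the top eigenvector has little mass on components whose own eigenvalue is too small. When $\alpha<2$, each remaining component has one edge that dominates all the others, and the same equation puts the mass on that edge. No analysis of near-maximizers of \eqref{h} is needed.

\subsection{Organization of paper}
Sections \ref{sec:lower} and \ref{sec:upper} prove the two bounds on $\lambda_1(X)$, and Section \ref{sec:loc} proves Theorem \ref{thm:loc}. The properties of $h_d$ follow from convexity in Section \ref{sec:h}. The appendix counts cycles.

\section{Lower bound on the largest eigenvalue}\label{sec:lower}

\subsection{Locally tree-like structure}
Let $N_k$ be the number of cycles of length $k$ in $G$. We need only the following standard estimate, proved in the appendix.

\begin{lemma}\label{lem:cycles}
There is a constant $C=C(d)$ such that, for all large $n$, we have $\E N_k\le C(2d)^k$ for every $k\ge3$.
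\end{lemma}

\subsection{The variational problem on finite trees}
For a finite tree $T$ and $y\in\R^{E(T)}$, let $\lambda_1(T,y)$ be the largest eigenvalue of the adjacency matrix of $T$ weighted by $y$. We write $\norm{y}_\alpha=(\sum_e|y_e|^\alpha)^{1/\alpha}$ for all $\alpha>0$.

\begin{lemma}\label{lem:tree}
We always have $\lambda_1(T,y)\le\norm{y}_2$. For every $\alpha>0$,
\begin{equation}\label{primal}
h_d(\alpha)=\sup\big\{\lambda_1(T,y):\ T\text{ a finite subtree of }\T,\ \norm{y}_\alpha=1\big\}.
\end{equation}
If $\alpha>1$ and $1/\alpha+1/\beta=1$, then also
\begin{equation}\label{dual}
h_d(\alpha)=2\sup_v\Big(\sum_{ij\in E(\T)}|v_iv_j|^\beta\Big)^{1/\beta}\le d,
\end{equation}
where $v$ ranges over the finitely supported unit vectors of $\ell^2(V(\T))$.
\end{lemma}

\begin{proof}
A tree is bipartite, so its weighted adjacency matrix $Y$ has a spectrum symmetric about zero. Hence $2\lambda_1(T,y)^2\le\operatorname{tr}Y^2=2\norm{y}_2^2$. For $\alpha\le2$ we have $\norm{y}_2\le\norm{y}_\alpha$, so the supremum in \eqref{primal} is at most $1$. A single edge attains this value.

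For $\alpha>1$, the duality of $\ell^\alpha$ and $\ell^\beta$ gives
\[
\sup_{\norm{y}_\alpha=1}\lambda_1(T,y)
=\sup_{\norm{v}_2=1}\ \sup_{\norm{y}_\alpha=1}2\sum_{ij\in E(T)}y_{ij}v_iv_j
=2\sup_{\norm{v}_2=1}\Big(\sum_{ij\in E(T)}|v_iv_j|^\beta\Big)^{1/\beta}.
\]
Thus the right sides of \eqref{primal} and \eqref{dual} define the same number. For $\alpha>2$ it is the number \eqref{h}: substitute $u_i=v_i^2$, and note that finitely supported vectors suffice by monotone convergence. The last bound in \eqref{dual} holds because $\beta\ge1$ and $2\sum_{ij}|v_iv_j|\le\sum_{ij}(v_i^2+v_j^2)=d$.
\end{proof}

\subsection{Lower bound on \texorpdfstring{$\lambda_1(X)$}{the top eigenvalue}}

\begin{proposition}\label{prop:lower}
Fix $\delta\in(0,1)$. With probability $1-O(n^{-1/2})$,
\begin{equation}\label{lower}
\lambda_1(X)\ge
\begin{cases}
h\,((1-\delta)L)^{1/\alpha} & \text{for every }\alpha>0,\\
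(L-\sqrt L)^{1/\alpha} & \text{if }\alpha\le2.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{primal}, we can fix $T$ and $y$ with $\norm{y}_\alpha=1$ and $\lambda_1(T,y)>h(1-\delta)^{1/\alpha}$. We may assume $y\ge0$, since taking absolute values does not decrease $\lambda_1(T,y)$. If $\alpha\le2$, we take $T$ to be a single edge of weight $1$. With $t\coloneqq L-\sqrt L$, it is enough to show that $\lambda_1(X)\ge t^{1/\alpha}\lambda_1(T,y)$.

Let $T$ lie in a ball of radius $R$ in $\T$. By Lemma \ref{lem:cycles} and Markov's inequality, with probability $1-O(n^{-1/2})$ the graph $G$ has at most $\sqrt n$ cycles of length at most $2R+1$. Condition on such a $G$, and view its balls of radius $R$ as induced subgraphs. A ball that is not a tree contains one of these cycles, and each cycle lies in $O(1)$ balls. So all but $O(\sqrt n)$ of the balls are trees, and are therefore isomorphic to the ball of radius $R$ in $\T$. Each ball meets $O(1)$ others. A greedy choice thus gives at least $cn$ vertex-disjoint induced copies of $T$ in $G$.

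Call a copy good if $W_e\ge t^{1/\alpha}y_e$ on all its edges. The copies are good independently, each with probability at least $c_0^{|E(T)|}e^{-t}$ by \eqref{tails}. The probability that none is good is at most
\[
\exp(-cne^{-t})=\exp(-ce^{\sqrt L})=O(n^{-1/2}).
\]
Finally, place a nonnegative unit top eigenvector $v$ of $(T,y)$ on a good copy, and extend it by zero. The copy is induced, so $\langle v,Xv\rangle\ge t^{1/\alpha}\lambda_1(T,y)$.
\end{proof}

\section{Upper bound on the largest eigenvalue}\label{sec:upper}

An edge $e$ of $G$ is \emph{heavy} if $\xi_e>\sqrt L$, and \emph{light} otherwise. A \emph{cluster} is a connected component of the graph formed by the heavy edges and their endpoints. Set $\theta\coloneqq L^{-1/3}$.

\subsection{Clusters of heavy edges}

\begin{proposition}\label{prop:key}
Let $\cE$ be the event that
\begin{enumerate}
\item[(a)] every cluster is a tree, and
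\item[(b)] $Z\coloneqq\sum_{T}e^{(1-\theta)\xi(T)}\le ne^{2\sqrt L}$, where the sum is over all clusters.
\end{enumerate}
Then $\P(\cE^c)=O(e^{-2\sqrt L})$.
\end{proposition}

\begin{proof}
(a) Given $G$, the edges are heavy independently, with probability $p\le C_2e^{-\sqrt L}$. By Lemma \ref{lem:cycles}, the expected number of cycles made of heavy edges is
\[
\sum_{k\ge3}p^k\,\E N_k\le C\sum_{k\ge3}(2dp)^k=O(e^{-3\sqrt L}).
\]

(b) Write $\xi=|W|^\alpha$ and $b=\sqrt L$. Integration by parts and \eqref{tails} give
\begin{align*}
q\coloneqq\E\big[e^{(1-\theta)\xi}\,\1_{\xi>b}\big]
&=e^{(1-\theta)b}\,\P(\xi>b)+(1-\theta)\int_b^\infty e^{(1-\theta)t}\,\P(\xi>t)\,dt\\
&\le C_2\theta^{-1}e^{-\theta b}=C_2L^{1/3}e^{-L^{1/6}} .
\end{align*}
In particular $d^2q\le1/2$ for large $n$.

Every cluster is a connected subgraph with only heavy edges, so
\[
Z\le\sum_F\ \prod_{e\in E(F)}e^{(1-\theta)\xi_e}\,\1_{\xi_e>b},
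\]
where $F$ runs over all connected subgraphs of $G$ with at least one edge. At most $nd^{2m}$ of these have $m$ edges. Indeed, doubling the edges of $F$ and taking an Euler tour gives a walk of length $2m$ in $G$ that determines $F$. Hence
\[
\E[Z\mid G]\le n\sum_{m\ge1}(d^2q)^m\le n,
\]
and Markov's inequality finishes the proof.
\end{proof}

Keeping a single term of $Z$ gives $(1-\theta)\xi(T)\le L+2\sqrt L$ on $\cE$. So on this event every cluster satisfies
\begin{equation}\label{max}
\xi(T)\le L+2L^{2/3}.
\end{equation}

\subsection{Upper bound on \texorpdfstring{$\lambda_1(X)$}{the top eigenvalue}}
Write $X=H+S$, where $H$ keeps the entries on heavy edges and $S$ those on light edges. By \eqref{schur},
\begin{equation}\label{light}
\norm{S}\le dL^{1/(2\alpha)} .
\end{equation}
The matrix $H$ is block diagonal, with one block $H_T$ for each cluster $T$ and zeros elsewhere. On $\cE$ every cluster is a tree of maximum degree at most $d$, and so is isomorphic to a subtree of $\T$. Therefore \eqref{primal} gives
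\begin{equation}\label{block}
\lambda_1(H_T)\le h\,\xi(T)^{1/\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{max}, \eqref{light} and \eqref{block}, on $\cE$ we have
\[
\lambda_1(X)\le\lambda_1(H)+\norm{S}
\le h\,(L+2L^{2/3})^{1/\alpha}+dL^{1/(2\alpha)}=(h+o(1))L^{1/\alpha}.
\]
Together with Proposition \ref{prop:lower}, this proves the convergence. The assertions about $h_d$ are proved in Section \ref{sec:h}.
\end{proof}

\section{Localization of the top eigenvector}\label{sec:loc}

Let $f$ be any unit eigenvector of $X$ with eigenvalue $\lambda\coloneqq\lambda_1(X)$. We use the following elementary perturbation bound, of Davis--Kahan type \cite{DK}.

\begin{lemma}\label{lem:gap}
Let $K$ be the vertex set of a family of clusters, and let $0\le\mu<\lambda$. If $\lambda_1(H_T)\le\mu$ for every cluster $T$ outside the family, then
\[
\norm{f_{K^c}}_2\le\frac{dL^{1/(2\alpha)}}{\lambda-\mu}.
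\]
\end{lemma}

\begin{proof}
Let $g$ be equal to $f$ on $K^c$ and to zero on $K$. No heavy edge joins $K$ to $K^c$, so
\[
\lambda\norm{g}_2^2=\langle g,Xf\rangle=\langle g,Hg\rangle+\langle g,Sf\rangle
\le\mu\norm{g}_2^2+\norm{S}\,\norm{g}_2 .
\]
Now apply \eqref{light}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
We may assume $\e<1$. We work on the event that both $\cE$ and \eqref{lower} hold, with $\delta=\e/4$. It fails with probability $O(e^{-2\sqrt L})$, which is less than $e^{-\sqrt L}$ for large $n$. The rest of the proof is deterministic. In each part it suffices to show that $\norm{f_{\cI^c}}_2=o(1)$.

For any $\eta\in(0,1)$, the bound on $Z$ gives
\begin{equation}\label{count}
\#\{T:\xi(T)>(1-\eta)L\}\le e^{L+2\sqrt L-(1-\theta)(1-\eta)L}\le e^{\eta L+2L^{2/3}} .
\end{equation}

\smallskip\noindent
\textbf{Step 1. Localization on $n^\e$ vertices.}
Let $\cI$ be the vertex set of the clusters with $\xi(T)>(1-\e/2)L$. By \eqref{max}, a cluster has at most $\xi(T)/\sqrt L\le2\sqrt L$ edges, and hence at most $L$ vertices. So \eqref{count} yields
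\[
|\cI|\le Le^{\e L/2+2L^{2/3}}\le n^\e .
\]
By \eqref{block}, every other cluster has $\lambda_1(H_T)\le\mu\coloneqq h((1-\e/2)L)^{1/\alpha}$. By \eqref{lower}, $\lambda-\mu\ge cL^{1/\alpha}$. Lemma \ref{lem:gap} now gives $\norm{f_{\cI^c}}_2=O(L^{-1/(2\alpha)})$, which proves (1).

\smallskip\noindent
\textbf{Step 2. Localization on disjoint edges for $\alpha<2$.}
Put $\eta\coloneqq L^{-1/4}$ and
\[
\cJ\coloneqq\{e\in E(G):\xi_e>(1-\eta)L\}.
\]
Each $e\in\cJ$ is heavy, so it lies in a cluster $T$. By \eqref{max}, every other edge $e'$ of $T$ satisfies
\begin{equation}\label{others}
\xi_{e'}\le\eta L+2L^{2/3}\le2\eta L .
\end{equation}
Hence different edges of $\cJ$ lie in different clusters. In particular they are vertex-disjoint, and \eqref{count} gives $|\cJ|\le e^{2L^{3/4}}\le e^{\e L^{4/5}}$. Let $\cI$ be the set of their endpoints, and let $K\supseteq\cI$ be the vertex set of the clusters that contain them.

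We first bound the mass outside $K$. If a cluster $T$ has no edge in $\cJ$, then Lemma \ref{lem:tree} and \eqref{max} give
\[
\lambda_1(H_T)^2\le\sum_{e\in E(T)}\xi_e^{2/\alpha}
\le\big((1-\eta)L\big)^{2/\alpha-1}\xi(T)
\le(1-\eta)^{2/\alpha-1}(1+2L^{-1/3})\,L^{2/\alpha}.
\]
Since $2/\alpha>1$ and $L^{-1/3}=o(\eta)$, it follows that $\lambda_1(H_T)\le\mu\coloneqq(1-c\eta)L^{1/\alpha}$ for a constant $c>0$. The second line of \eqref{lower} gives $\lambda\ge(1-O(L^{-1/2}))L^{1/\alpha}$, so $\lambda-\mu\ge c\eta L^{1/\alpha}/2$. By Lemma \ref{lem:gap} and $\alpha<2$,
\[
\norm{f_{K^c}}_2=O\big(L^{1/4-1/(2\alpha)}\big)=o(1).
\]

It remains to bound the mass on $U\coloneqq K\setminus\cI$. An edge with an endpoint in $U$ is either light or covered by \eqref{others}. In both cases its weight is at most $(2\eta L)^{1/\alpha}$ in absolute value. Applying \eqref{schur} to the rows of $X$ indexed by $U$, we obtain
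\[
\lambda\norm{f_U}_2=\norm{(Xf)_U}_2\le d\,(2\eta L)^{1/\alpha}.
\]
Thus $\norm{f_U}_2=O(\eta^{1/\alpha})=o(1)$, which proves (2).
\end{proof}

\section{Properties of the LLN constant}\label{sec:h}

Finiteness is part of \eqref{dual}. A star with $d$ edges of weight one has largest eigenvalue $\sqrt d$, so \eqref{primal} gives $h_d(\alpha)\ge d^{1/2-1/\alpha}>1$ for $\alpha>2$, as observed in \cite{LN}.

\subsection{Continuity}
Let $v$ be a finitely supported unit vector on $V(\T)$ for which the vector $z=(v_iv_j)_{ij\in E(\T)}$ is nonzero. For $t\in[0,1)$ define
\[
\phi_v(t)\coloneqq\log\big(2\norm{z}_{1/(1-t)}\big),\qquad \phi(t)\coloneqq\sup_v\phi_v(t).
\]
By \eqref{dual}, $h_d(\alpha)=e^{\phi(1/\alpha)}$ for all $\alpha>1$. Each $\phi_v$ is continuous and nonincreasing. It is also convex, because $\log\norm{z}_p$ is a convex function of $1/p$ by H\"older's inequality. So $\phi$ is convex, nonincreasing and finite, and hence continuous on $(0,1)$. Thus $h_d$ is continuous on $(1,\infty)$, and in particular $h_d(\alpha)\to h_d(2)=1$ as $\alpha\downarrow2$.

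\begin{remark}
In \cite[Section 5.3]{LN}, continuity is deduced from compactness of the set of probability vectors on $V(\T)$ in the product topology. That set is not closed, since a point mass can escape to infinity. The argument by convexity does not meet this difficulty.
\end{remark}

\subsection{The limit as \texorpdfstring{$\alpha\to\infty$}{alpha tends to infinity}}
By monotonicity the limit is a supremum, and the two suprema can be exchanged:
\[
\lim_{\alpha\to\infty}h_d(\alpha)=\sup_v\sup_{0<t<1}e^{\phi_v(t)}
=\sup_v\ 2\sum_{ij\in E(\T)}|v_iv_j| .
\]
The right side is the spectral radius of $\T$, which is $2\sqrt{d-1}$ (see \cite{Kes}). We recall the usual computation. Choose a root, and sum the inequality
\[
2|v_iv_j|\le(d-1)^{-1/2}v_i^2+(d-1)^{1/2}v_j^2
\]
over all pairs in which $j$ is a child of $i$. Each $v_i^2$ gets a coefficient at most $2\sqrt{d-1}$, which proves the upper bound. For the lower bound, let $w_i=(d-1)^{-k/2}$ at depth $k\le R$ and $w_i=0$ at greater depths. As $R\to\infty$,
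\[
\frac{2\sum_{ij}w_iw_j}{\norm{w}_2^2}=\frac{2Rd/\sqrt{d-1}}{1+Rd/(d-1)}\longrightarrow2\sqrt{d-1}.
\]
This completes the proof of Theorem \ref{thm:lln}.

\section{Appendix}

In the configuration model, each vertex of $[n]$ receives $d$ half-edges, and the $dn$ half-edges are paired uniformly at random. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}$, and conditioned on being simple it has the law of $G$ \cite{BC,Bol}.

\begin{proof}[Proof of Lemma \ref{lem:cycles}]
We may assume $k\le n$. A possible $k$-cycle in the configuration model is specified by a list of $k$ distinct vertices and an ordered pair of distinct half-edges at each of them. There are at most $(nd(d-1))^k$ choices. The $k$ pairs that such a choice requires are all present with probability
\[
\prod_{i=1}^k(dn-2i+1)^{-1}\le((d-2)n)^{-k}.
\]
So the expected number of $k$-cycles is at most $(d(d-1)/(d-2))^k\le(2d)^k$. Conditioning on simplicity multiplies this bound by at most a constant depending on $d$.
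\end{proof}

\end{document}
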